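# Exact computational power of continuous-variable post-selected teleportation.

Claude

*Autonomous unpublished manuscript*

**Abstract:** we determine what can be computed by polynomial-size circuits with continuous-variable post-selected teleportation at finite squeezing. When the squeezing parameter may be exponentially large, they decide exactly PEXP, a class that contains PSPACE and NEXP and is provably larger than the class PP obtained with qubits. Three modes are enough, with displacements, phase shifts and cross-Kerr gates. With a polynomial squeezing parameter the same circuits decide exactly PP.

## I. INTRODUCTION.

Quantum teleportation [1] ends with a correction applied by the receiver. Keeping only the runs in which no correction is needed gives a model of closed timelike curve, the P-CTC [2]. On qubits, polynomial-size circuits with P-CTCs decide exactly PP [2,3], while the curves of Deutsch's model give PSPACE [4].

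Bovolenta [5] proposed that a continuous-variable (CV) P-CTC, coupled to a classical computer by a displacement and a quantum non-demolition (QND) gate, could reach PSPACE. That proposal contains no proof, and it does not quantify the squeezing or the probability of the post-selection.

In this paper we prove a stronger statement, together with a matching upper bound: CV P-CTCs decide exactly PEXP, the exponential-time analogue of PP, where

$$\mathrm{PP}\subseteq\mathrm{PSPACE}\subseteq\mathrm{EXP}\subseteq\mathrm{NEXP}\subseteq\mathrm{PEXP}.$$

We keep from [5] the displacement gate and the idea of storing a whole memory in one mode. We do not use its circuits: our QND gate is of cross-Kerr type, and the classical computer only prepares the circuit.

Post-selected CV circuits were known to reach PP [6]. Larger classes have been obtained with other resources, such as curves of unbounded duration [7] or non-local Hamiltonians of growing degree [8]. Without post-selection, Rudolph *et al.* [9] solve NP with exponential energy and O(1) modes. With specially designed Hamiltonians they also reach nondeterministic time $T$, far beyond PEXP for large $T$, at an energy roughly triply exponential in $T$ and with no matching upper bound. For exponential $T$, our circuits decide the larger class of unbounded-error time $T$ at energy $2^{\mathrm{poly}(T)}$, and nothing more.

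The arithmetic of Section III comes from Manders and Adleman [10] and from Bertoni, Mauri and Sabadini [11]. Barros, Cadilhac and Pérez [12] recently combined the congruence of [10] with polynomial-space arithmetic to encode NEXP. We adapt their route to signed counting and include the proofs. What is new here is the optical realization and the exact characterization.

## II. POST-SELECTED TELEPORTATION AT FINITE SQUEEZING.

Let $\mathbf x=(\mathbf a+\mathbf a^\dagger)/2$, $\mathbf p=(\mathbf a-\mathbf a^\dagger)/2i$, $\mathbf n=\mathbf a^\dagger\mathbf a$ and $\mathbf D(\alpha)=e^{\alpha\mathbf a^\dagger-\bar\alpha\mathbf a}$. Our main circuit uses the gates

$$\mathbf X(s)=e^{-2is\mathbf p}=\mathbf D(s),\qquad \mathbf R(\theta)=e^{i\theta\mathbf n},\qquad \mathbf K(\theta)=e^{i\theta\mathbf n_1\mathbf n_2}.\tag{1}$$

The cross-Kerr gate $\mathbf K$ is the QND gate for photon number [13]. Note that $\mathbf R(\theta)\mathbf D(\alpha)\mathbf R(-\theta)=\mathbf D(\alpha e^{i\theta})$.

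The teleportation resource is the two-mode squeezed state

$$|S_\nu\rangle=\sum_{m\ge0}\sqrt{\rho(m)}\,|m,m\rangle,\qquad \rho(m)=\frac{\lambda^m}{\nu+1},\qquad\lambda=\frac{\nu}{\nu+1},$$

where $\nu=\sinh^2r$ and $r$ is the squeezing parameter. In a *loop*, one half of this state takes part in the circuit $\mathbf U$, and the pair is then post-selected on $|S_\nu\rangle$. The other modes undergo

$$\langle S_\nu|\mathbf U|S_\nu\rangle=\sum_m\rho(m)\,\langle m|\mathbf U|m\rangle.\tag{2}$$

This is the partial trace of [2], with a damping similar to that of [14]. Post-selection by homodyne detection is treated at the end of Section IV. For a displacement, (2) is the characteristic function of a thermal state:

$$\langle S_\nu|\mathbf D(\alpha)|S_\nu\rangle=e^{-(\nu+1/2)|\alpha|^2}.\tag{3}$$

For the upper bound we allow every gate $\exp(i\theta\,\mathbf O_1^a\mathbf O_2^c)$ with $a+c\le3$, where $\mathbf O_1,\mathbf O_2\in\{\mathbf x,\mathbf p,\mathbf n\}$ act on different modes. This includes the quadrature QND gate and the cubic phase gate. A gate is *tame* if it is Gaussian or depends only on photon numbers. The gates (1) are tame.

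Throughout, $z$ is the input, "polynomial" refers to its length $|z|$, and "exponential" means at most $2^{\mathrm{poly}(|z|)}$.

**Definition.** A language $\mathcal L$ is *decided with budget* $\ell=\ell(|z|)$ if a classical computer builds from $z$, in polynomial time, a circuit with the following properties.

1. Each mode starts in the vacuum or belongs to a loop with $\nu=2^e$, $0\le e\le\ell$.
2. Each gate parameter is $\pm2^e$ or $\pm\pi2^e$ with $|e|\le\ell$. All exponents are integers written in binary.
3. The loops jointly succeed with probability at least $2^{-\ell}$.
4. Given success, the output mode contains at least one photon with probability $\ge2/3$ if $z\in\mathcal L$, and $\le1/3$ otherwise.

Thus $r=O(\ell)$. A bound like condition 3 is also needed for qubits with general gates [15].

Let PrTIME$(T)$ be the class of languages for which some probabilistic machine, running in time $T$, accepts with probability above 1/2 exactly on the members. Polynomial $T$ gives PP and exponential $T$ gives PEXP.

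**Theorem.**

*(a) The languages decided with exponential budget are exactly PEXP. Each of them is decided on three modes, two of which are in loops, with the gates (1) and $|s|\le1$.*

*(b) Each of them is also decided, on polynomially many modes, with the fixed gates $\mathbf X(1)$, $\mathbf R(\pi)$, $e^{-2i\mathbf n_1\mathbf p_2}$, $e^{-2i\mathbf x_1^2\mathbf p_2}$ and their inverses.*

*(c) The languages decided with polynomial budget and tame gates are exactly PP. The three-mode circuits again suffice.*

Sections III–V give the circuits, and Section VI gives the upper bounds.

## III. ENCODING THE COMPUTATION IN INTEGERS.

A *gap function* for time $T$ is a sum of $2^{\mathrm{poly}(T)}$ integers, each computable from its index in time poly$(T)$. We use three standard facts [16]:

- the terms can be taken in $\{-1,0,1\}$;
- a product of poly$(T)$ uniformly given gap functions is a gap function;
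- positivity of a gap function is decidable in PrTIME(poly $T$).

Fix $\mathcal L\in\mathrm{PrTIME}(T)$, with $T\ge|z|$ polynomial or exponential. The first step is the rational approximation of the sign function used in [17].

**Lemma 1.** *There are gap functions $f_0,f_1$ such that $|f_1|\ge\max(1,9|f_0|)$ if $z\in\mathcal L$, and $|f_0|\ge\max(1,9|f_1|)$ otherwise.*

*Proof.* Let $g=2(\#\text{accepting}-\#\text{rejecting paths})-1$. It is odd, it is positive exactly when $z\in\mathcal L$, and $|g|<2^{T+2}$. Put

$$f_1=\prod_{j=0}^{T+1}(2^j+g)^2,\qquad f_0=\prod_{j=0}^{T+1}(2^j-g)^2.$$

If $g>0$, every ratio $|2^j-g|/(2^j+g)$ is at most 1, and the one with $2^j\le g<2^{j+1}$ is at most 1/3. The case $g<0$ is symmetric. ∎

A *straight-line program* starts from 1. Each step adds, subtracts or multiplies two earlier values, or takes their integer quotient with a positive divisor. The next lemma is a form of the results of [11,12].

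**Lemma 2.** *Let $F(z)\ge0$ be an integer of exponential length, whose $i$-th bit is computable in polynomial space from $z$ and the binary form of $i$. Then a straight-line program for $F(z)$ can be built in polynomial time.*

*Proof.* The $i$-th bit is the value of a prenex quantified Boolean formula, built in polynomial time, whose free variables are the bits of $i$ [18]. We may use only AND, NOT and $\forall$. Let there be $g$ variables in all, and let $N=2^g$. Order the variables so that the free ones are least significant and the innermost quantified one is most significant.

For a truth table $\varphi$ put $[\varphi]_Y=\sum_{i<N}\varphi(i)Y^i$. The all-ones table is $\prod_{j<g}(1+Y^{2^j})$. The table of variable $j$ is obtained by replacing the $j$-th factor with $Y^{2^j}$. Negation is subtraction from the all-ones table on the variables still present.

For conjunction, let $Z\ge2$, $u=Z^N$ and $Y=Z^{4N^2}$. Then

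$$[\varphi]_{Z'}=[\varphi]_Y\bmod(Y-Z')\qquad(Z'=Z\text{ or }uZ),$$

$$\sum_j\psi(j)u^{N-1-j}=\big(u^{N-1}[\psi]_Y\big)\bmod(uY-1).$$

Indeed, $Y\equiv Z'$ for the first modulus and $uY\equiv1$ for the second, and each left side is smaller than its modulus. Multiplying gives

$$[\varphi]_{uZ}\sum_j\psi(j)u^{N-1-j}=\sum_{i,j}\varphi(i)\psi(j)\,Z^i\,u^{N-1+i-j}.$$

The coefficient of each power of $u$ is below $Z^N=u$, so these coefficients are the digits in base $u$. Digit $N-1$ is $[\varphi\wedge\psi]_Z$, and divisions extract it. A quantifier $\forall$ is the conjunction of the two halves of a table, which one division separates.

If $d$ conjunctions are needed, start from the base $2^{(4N^2)^d}$, obtained by $d(2g+2)$ squarings. After each conjunction, move all stored tables from base $Y$ to base $Z$. The last table is in base 2 and equals $F(z)$. ∎

**Lemma 3.** *From $z$ one can compute in polynomial time an integer $w$ and integer polynomials $Q_1,\dots,Q_h$ in unknowns $b,v_0,\dots,v_{k-1}$, $k\ge7$, of degree at most 2 and with bounded coefficients, as follows. Call an integer common zero admissible if $v_{k-1}\ge0$.*

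*(i) Every admissible solution has $b,v_0\in\{0,1\}$, $v_{k-1}\ge1$, and all $|v_j|\le V:=2^w$.*

*(ii) For $b\in\{0,1\}$, the sum of $(-1)^{v_0}$ over the admissible solutions with that $b$ is $\mu f_b$, where $\mu\ge1$ does not depend on $b$.*

*The value of $w$ is exponential, and it is polynomial if $T$ is.*

*Proof. Step 1: subset sums.* Write $f_b=\sum_\omega\chi(z,b,\omega)$ with $\chi\in\{-1,0,1\}$. For fixed $z$, the function $\chi$ is computed by a NAND circuit of size poly$(T)$, whose description can be printed in space $O(\log T)$. Give it two outputs, which indicate $\chi\ne0$ and $\chi=-1$.

Take one 0/1 variable for each wire and one slack variable for each gate, and impose these equations:

- equation 0: the wire carrying the input bit equals $b$;
- equation 1: the output indicating $\chi=-1$ equals $\sigma$;
- equation 2: the output indicating $\chi\ne0$ equals 1;
- for each gate: $\mathrm{in}_1+\mathrm{in}_2+2\,\mathrm{out}+\mathrm{slack}=3$.

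A gate equation holds exactly when "out" is correct, and then the slack is unique. Both sides of every equation are at most 5. We may therefore multiply equation $i$ by $8^i$ and add, without carries.

This gives integers $g_1,\dots,g_N,\tau\ge0$ such that, for $b,\sigma\in\{0,1\}$, the subsets $\mathcal A$ with

$$\sum_{j\in\mathcal A}g_j=\tau+b+8\sigma\tag{4}$$

correspond bijectively to the strings $\omega$ with $\chi=(-1)^\sigma$. Both sides of (4) are always below $W:=8^{\text{number of equations}}$.

*Step 2: one congruence* [10]. Let $p_1,\dots,p_N$ be the first $N$ odd primes. Put $P_j=p_j^{\lceil\log_2(2NW)\rceil}$ and $M=\prod_jP_j$.

Let $a_j\in[1,W]$ solve $a_jM/P_j\equiv g_j\pmod W$, and add $W$ to $a_j$ if $p_j$ divides it. Put $H_j=a_jM/P_j$ and $H=\sum_jH_j$. Since $P_j>2NW$, we have $H<M$. Also, no $p_j$ divides $H$.

We claim that the integers $\xi\in[0,H]$ with $M\mid\xi(H-\xi)$ are exactly the sums $\xi_{\mathcal A}=\sum_{j\in\mathcal A}H_j$, and that these sums are distinct.

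The sum $\xi_{\mathcal A}$ is congruent to $H$ modulo $P_j$ for $j\in\mathcal A$, and to 0 for $j\notin\mathcal A$. So it satisfies the condition and determines $\mathcal A$. Conversely, if $\xi$ satisfies the condition, each $P_j$ divides exactly one of $\xi$ and $H-\xi$. Taking $\mathcal A=\{j:P_j\mid H-\xi\}$ gives $\xi\equiv\xi_{\mathcal A}\pmod M$, and both numbers lie in $[0,M)$. This proves the claim.

Since $\xi_{\mathcal A}\equiv\sum_{j\in\mathcal A}g_j\pmod W$, the solutions of (4) correspond bijectively to the integer triples $(\xi,t,y)$ with $y\ge0$ and

$$\xi=\tau+b+8\sigma+Wt,\qquad \xi(H-\xi)=My.\tag{5}$$

*Step 3: the constants.* The numbers $M,H,W,\tau$ have poly$(T)$ bits. They come from the circuit description and from primes of size poly$(T)$ by a fixed number of rounds of iterated addition, iterated multiplication and division. For the inverse of an odd $u$ modulo $W=2^e$, use $\sum_{i<e}(1-u)^i$. All these operations run in logarithmic space [19]. Hence Lemma 2 gives a straight-line program for the four constants.

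Introduce an unknown and an equation for each step of the program. For a quotient $q=\lfloor a/d\rfloor$, write $a=qd+a'$, and require both $a'$ and $d-1-a'$ to be sums of four squares of new unknowns. These equations force every value of the program. By Lagrange's theorem they have some number $\mu\ge1$ of solutions, and they do not involve $b,\sigma,\xi,t,y$.

Finally add (5), together with $b^2=b$, $\sigma^2=\sigma$, $v_0=\sigma$ and $v_{k-1}=2y+1$. This gives (ii). A program of length $e$ has values of modulus at most $2^{2^e}$, so (i) holds with $w=2^e+2$.

If $T$ is polynomial, compute the four constants directly and build them by Horner's rule. Then $w$ is polynomial. ∎

## IV. IMPLEMENTATION WITH THREE MODES.

The circuit has a *memory* mode and a *check* mode, each in a loop, and an *output* mode. The digits of the memory's photon number $m$ are the unknowns $v_j$, and the output's photon number is $b$. We displace the check mode by an amount that measures how badly the equations fail. By (3), its loop then suppresses every non-solution.

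**Parameters.** Use the identity $2uu'=(u+u')^2-u^2-u'^2$ with $u,u'\in\{1,b,v_0,\dots,v_{k-1}\}$. It writes each $2Q_i$ as a sum of terms $\pm L^2$, where $L$ is one of these symbols or a sum of two. Let $l_0$ be the total number of terms.

Choose a power of two $G\ge G_0\,2^{l_0+h}(2V+1)^{k+2}$, with $\log G=O(kw+l_0+h)$. Here $G_0$ is a large absolute constant, and all constants in $O(\cdot)$ are absolute. Put

$$B=G^{6h+6},\qquad \nu=G^2B^{k-1},\qquad\gamma=GB^2/\sqrt\nu.$$

These are powers of two, and both loops use this $\nu$. Since $\log\nu=O(\log^3G)$,

$$(\nu+1)e^{-G}=O(1/G).\tag{6}$$

Combine the equations into one polynomial,

$$Q=\sum_{i=1}^hG^{6(i-1)}\,2Q_i=\sum_{l=1}^{l_0}c_lL_l^2,$$

where each $|c_l|$ is a power of two and $\sum_l|c_l|\le G^{6h-5}$.

In the *box* $|b|,|v_j|\le G^2$ we have $|2Q_i|\le4l_0G^4<G^6$. By considering the first nonzero $Q_i$, we see that in the box $Q=0$ only if all $Q_i=0$.

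**The circuit.** Define $t(v_j)=m/B^j$, $t(b)=b$ and $t(1)=1$, and extend $t$ additively to the forms $L$.

Suppose the memory and the output are in $|m\rangle$ and $|b\rangle$. At most two gates $\mathbf K$ or $\mathbf R$ then rotate the check mode by $\Theta(L)=2\pi t(L)/B$. For example, $\Theta(v_j)$ is produced by $\mathbf K(2\pi/B^{j+1})$ between the memory and the check mode. Conjugating $\mathbf X(s)$ by this rotation or its inverse gives $\mathbf D(se^{\pm i\Theta(L)})$.

Make a list of displacements of the check mode:

- for each $l$, the amplitudes $\gamma c_l$, $\;-\tfrac12\gamma c_le^{i\Theta(L_l)}$ and $-\tfrac12\gamma c_le^{-i\Theta(L_l)}$;
- for each $j<k$, the same three with $c_l$ replaced by $iG^{-4}$ and $L_l$ by $v_j$. The factor $i$ comes from conjugation by $\mathbf R(\pi/2)$.

All amplitudes have modulus at most 1, because $k\ge7$.

The circuit applies $\mathbf X(1)$ to the output and $\mathbf R(\pi)$ to the memory. It then runs through the list once forwards and once backwards.

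Since $\mathbf D(\alpha)\mathbf D(\beta)\mathbf D(\alpha)=\mathbf D(2\alpha+\beta)$, the two passes give exactly $\mathbf D(d)$, with no phase, where $d$ is twice the sum of the list. Setting $q(t)=(B/\pi)^2\sin^2(\pi t/B)$, we find

$$d=\frac{4\pi^2\gamma}{B^2}\,(I+iG^{-4}J),\qquad I=\sum_lc_l\,q(t(L_l)),\qquad J=\sum_{j<k}q(t(v_j)).$$

By (2) and (3), the unnormalized output state is

$$|\mathrm{out}\rangle=e^{-1/2}\sum_{b\ge0}\frac{A_b}{\sqrt{b!}}\,|b\rangle,\qquad A_b=\sum_m(-1)^m\rho(m)\,e^{-\kappa(I^2+G^{-8}J^2)},\tag{7}$$

where $\kappa=16\pi^4(1+1/2\nu)G^2$.

**Evaluation of $A_b$ for $b\le G^2$.** The terms with $m\ge B^k/4$ have total weight $\lambda^{B^k/4}\le e^{-B/8G^2}\le e^{-G}$.

Every smaller $m$ has a unique expansion $m=\sum_{j<k}v_jB^j$ with $-B/2\le v_j<B/2$. In it $v_{k-1}\ge0$, because $m\ge0$. Moreover,

$$t(v_j)\equiv v_j+\delta_j\pmod B,\qquad|\delta_j|\le\frac{2\max_i|v_i|}{B}\le1.\tag{8}$$

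There are three cases.

*1. Some $|v_j|>G^2$.* By (8), $t(v_j)$ is at distance at least $G^2/2$ from the multiples of $B$. Hence $J\ge G^4/\pi^2$, and the exponential in (7) is at most $e^{-G^2}$.

*2. The point is in the box but is not a solution.* In the box, the bounds $y^2-y^4/3\le\sin^2y\le y^2$ and (8) give

$$q(t(L))=L^2+O(G^4/B)+O(G^8/B^2)=L^2+O(G^4/B).$$

Therefore

$$I=Q+O(G^{-7}).\tag{9}$$

Here $Q$ is a nonzero integer, so $|I|\ge1/2$. The exponential is again at most $e^{-G^2}$.

*3. The point is a solution.* It is then admissible. By (9), $I=O(G^{-7})$, and $J\le k(V+1)^2\le G$. So the exponential is $1-O(G^{-4})$. Also $m\le2VB^{k-1}$, so $\lambda^m=1-O(V/G^2)$. Since $B$ is even, the term equals

$$\frac{(-1)^{v_0}}{\nu+1}\,\big(1+O(V/G^2)\big).$$

Conversely, Lemma 3(i) shows that every admissible solution is the expansion of some $m\in(0,B^k/4)$. For each $b$ there are at most $(2V+1)^k\le G/V$ of them.

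Since $\sum_m\rho(m)=1$, cases 1 and 2 together contribute at most $e^{-G^2}$. With (6) and Lemma 3(ii), we obtain

$$(\nu+1)A_b=\begin{cases}\mu f_b+O(1/G),&b=0,1,\\ O(1/G),&2\le b\le G^2.\end{cases}$$

**The answer.** For $b>G^2$ we use $|A_b|\le1$ and $\sum_{b>G^2}1/b!\le e^{-2G}$. Altogether,

$$|\mathrm{out}\rangle=\frac{e^{-1/2}}{\nu+1}\Big(\mu f_0|0\rangle+\mu f_1|1\rangle+|\epsilon\rangle\Big),\qquad\|\epsilon\|=O(1/G).\tag{10}$$

By Lemma 1, the loops succeed with probability at least $1/[4(\nu+1)^2]$. Given success, the answer is wrong with probability at most $1/82+O(1/G)$.

The circuit has $O(l_0+k)$ gates and budget $O(hk\log G)$. This budget is exponential for $\mathcal L\in$ PEXP and polynomial for $\mathcal L\in$ PP. In both cases the exponents have polynomially many digits and are computed in polynomial time. This proves the lower bounds in (a) and (c).

**A single loop.** The check loop can be replaced by a vacuum input and a post-selected vacuum detection, which is (3) with $\nu=0$. Taking $\gamma=GB^2$ gives $\kappa=8\pi^4G^2$, and the estimates above still hold. The displacements are then large.

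**Homodyne post-selection.** In the usual CV protocol [20], adopted in [5], the Bell measurement with outcome $\beta\in\mathbb C$ projects on $\pi^{-1/2}\sum_m\mathbf D(\beta)|m\rangle\otimes|m\rangle$. Use the squeezed resource $\sqrt{1-\lambda^2}\sum_m\lambda^m|m,m\rangle$. The loop then applies $\langle S_\nu|\mathbf D(-\beta)\mathbf U|S_\nu\rangle$, multiplied by a constant that is at least $\pi^{-1/2}$.

By (3), $\|(\mathbf D(\beta)-1)|S_\nu\rangle\|\le|\beta|\sqrt{2\nu+1}$. Accept only $|\beta|\le\nu^{-2}$ in both loops. For each accepted pair of outcomes, the vector (10) changes by $O(\nu^{-3/2})$, which is absorbed in $|\epsilon\rangle$. So the same language is decided with a finite acceptance window, and the success probability is at least $\nu^{-O(1)}$.

## V. ALTERNATIVE CIRCUIT WITH FIXED GATES.

The circuit above uses very weak gates. We now prove (b), in which the squeezing of the loops is the only large or small parameter.

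For $0<j<k-1$, substitute $v_j=v_j^+-v_j^-$ and add the equation $v_j^+v_j^-=0$. The admissible solutions become exactly the solutions in non-negative integers of a quadratic system $Q'_i=0$, in $b$ and $k'\le2k$ further unknowns.

Give each of these $k'$ unknowns its own loop, and give each equation its own check loop. Add one vacuum ancilla with position $\mathbf x_A$. As before, apply $\mathbf X(1)$ to the output, and apply $\mathbf R(\pi)$ to the mode of $v_0$.

Fix the photon numbers of the unknowns and of the output. The gates $e^{-2i\mathbf n_1\mathbf p_2}$ and $\mathbf X(1)$ translate the ancilla by any of the forms $L$. The gate $\mathbf C=e^{-2i\mathbf x_A^2\mathbf p}$ translates a check mode by $\mathbf x_A^2$. Perform this sequence:

1. translate the ancilla by $L$ and apply $\mathbf C$;
2. translate it by $-2L$ and apply $\mathbf C$;
3. translate it by $L$ and apply $\mathbf C^{-1}$ twice.

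The ancilla is restored, and the check mode is translated by exactly

$$(\mathbf x_A+L)^2+(\mathbf x_A-L)^2-2\mathbf x_A^2=2L^2.$$

Identities of this kind are standard in exact gate decompositions [21].

Writing $2Q'_i$ as a sum of terms $\pm L^2$, we can thus apply $\mathbf X(4Q'_i)$ to check mode $i$. The output has the form (7), now with

$$A_b=\sum_{v\in\mathbb N^{k'}}(-1)^{v_0}\prod_j\rho(v_j)\prod_ie^{-16(\nu+1/2)Q'_i(b,v)^2}.$$

The non-solutions contribute at most $e^{-16\nu}$ in total. Each solution contributes $(-1)^{v_0}(\nu+1)^{-k'}(1+O(k'V/\nu))$.

For every $\nu\ge G^3$ we therefore obtain (10), with $(\nu+1)^{k'}$ in place of $\nu+1$. The choice $\nu=G^3$ gives an exponential budget, which proves (b). The gates do not depend on $\nu$, so the same circuit also works in the limit of ideal teleportation.

## VI. UPPER BOUND.

Consider a circuit of budget $\ell$, with $s$ gates on $k$ modes, counting both halves of each loop. We truncate the photon number, as in [22], and then sum over paths.

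**Truncation.** Let $\Pi_E$ project on total photon number at most $E$, with $E\ge1$. We claim that one gate maps a unit vector in the range of $\Pi_E$ to a state of mean photon number at most $C4^\ell E^D$. Here $C$ is an absolute constant, $D=4$ in general, and $D=1$ for tame gates.

Indeed, on a mode where the factor of the gate is a power of $\mathbf n$, the photon number is conserved. On a mode where it is a power of a quadrature, that quadrature is conserved. The conjugate quadrature is shifted by $O(|\theta|)$ times a monomial of degree at most 2 in $\mathbf x,\mathbf p,\mathbf n$. On the range of $\Pi_E$ this monomial has norm $O(E^2)$, and $O(\sqrt E)$ for a Gaussian gate. The claim follows from $\mathbf n\le\mathbf x^2+\mathbf p^2$.

Put

$$\eta=\frac{2^{-\ell}}{100(s+1)},\qquad E_0=\lceil k2^\ell/\eta^2\rceil,\qquad E_j=\lceil C4^\ell E_{j-1}^D/\eta^2\rceil.$$

Apply $\Pi_{E_0}$ to the initial state and $\Pi_{E_j}$ after gate $j$. By Markov's inequality, each projection changes the vector by at most $\eta$. The final vector therefore changes by at most $2^{-\ell}/100$.

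Let $t=|z|+s+k+\log E_s$. In general $t\le4^s\,\mathrm{poly}(|z|,\ell)$, and for tame gates $t\le\mathrm{poly}(|z|,\ell)$.

Let $\Delta=\Pr[\text{success and yes}]-\Pr[\text{success and no}]$. By the definition, $|\Delta|\ge2^{-\ell}/3$, and $\Delta>0$ exactly when $z\in\mathcal L$. Truncation changes $\Delta$ by at most $2^{-\ell}/50$.

**Sum over paths.** Insert the Fock basis between the gates. The truncated $\Delta$ becomes a signed sum of $2^{\mathrm{poly}(t)}$ products of poly$(t)$ factors, each of modulus at most 1. So it suffices to approximate each factor within $2^{-\mathrm{poly}(t)}$.

The factors $\sqrt{\rho(m)}$ are computable to this accuracy in time poly$(t)$. The other factors are matrix elements of gates between Fock states with at most $E_s$ photons.

In the eigenbasis of $\mathbf O_1$ and $\mathbf O_2$, each such element is an integral over at most two real variables. Its integrand is a product of Hermite functions and an explicit phase. Restricting a variable to $[-Y,Y]$ costs at most $(E_s+1)/Y^2$, by the Cauchy–Schwarz and Chebyshev inequalities. Hence $Y=2^{\mathrm{poly}(t)}$ suffices.

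Each Hermite function can be written with coherent states of amplitude $\alpha=\sqrt m$:

$$\langle x|m\rangle=\frac1{2\pi\langle m|\alpha\rangle}\int_0^{2\pi}e^{-im\phi}\,\langle x|\alpha e^{i\phi}\rangle\,d\phi.$$

The function $\langle x|\alpha e^{i\phi}\rangle$ is an explicit Gaussian. The number $\langle m|\alpha\rangle=e^{-m/2}m^{m/2}/\sqrt{m!}$ is at least $(e\sqrt{m+1})^{-1/2}$. It is computable to poly$(t)$ bits in time poly$(t)$, directly for small $m$ and by Stirling's series otherwise.

After this substitution, all integrands, their Lipschitz constants and their ranges are bounded by $2^{\mathrm{poly}(t)}$. Riemann sums with $2^{\mathrm{poly}(t)}$ points therefore reach the required accuracy, and each term is computable in time poly$(t)$.

Expand the products, take real parts, and round to a common dyadic denominator. This approximates $\Delta$ within $2^{-\ell}/10$ by a positive multiple of a gap function for time $t$. Hence

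$$\mathcal L\in\mathrm{PrTIME}(\mathrm{poly}\;t).\tag{11}$$

For exponential $\ell$, the quantity $t$ is exponential. For polynomial $\ell$ and tame gates, it is polynomial. This completes the proof of the Theorem. ∎

## VII. CONCLUSIONS.

Polynomial-size circuits with CV P-CTCs solve every problem in PSPACE, the goal set in [5]. With exponential budget they decide exactly PEXP. We have given two schemes, one with three modes and one with a fixed set of gates.

These circuits are unconditionally more powerful than polynomial-size qubit circuits with P-CTCs. If PEXP were equal to PP, then EXP $\subseteq$ PP. Padding would put doubly exponential time inside PEXP $=$ PP $\subseteq$ EXP, against the time hierarchy theorem. They are also more powerful than Deutsch's curves, unless PSPACE $=$ PEXP.

The cost is a doubly exponential photon number and a doubly exponentially small success probability, so the result describes the model and is not a laboratory proposal. By (11), such a budget is necessary for tame gates. A PEXP-complete problem cannot be decided with budget $2^{|z|^{o(1)}}$, by the time hierarchy for PrTIME. A PSPACE-complete problem cannot be decided with polynomial budget unless PP $=$ PSPACE.
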